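\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BI}{{\mathbb{I}}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gC}{\Gamma}
\newcommand{\gS}{\Sigma}
\newcommand{\gth}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\gT}{\Theta}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
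\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{prd}[lma]{Proposition-Definition}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{dsc}[lma]{}

\begin{document}
\title[Theta hyperplanes of arbitrary genus 5 curves]{Theta hyperplanes and the
enveloping quadrics of an arbitrary genus 5 curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lehavi proved, by a certified numerical computation, that the space of quadrics
containing a generic canonical curve of genus $5$ is the intersection of the
spans of its Steiner systems of theta hyperplanes. We determine this
intersection for every smooth complex curve of genus $5$, without a computer.
Lehavi's formula holds if and only if the curve is neither hyperelliptic nor
trigonal, so it reconstructs every genus $5$ curve which is cut out by quadrics.
The formula also holds for every non-hyperelliptic curve of genus $3$ or $4$,
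and it fails for the generic curve of each genus $g\geq6$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
%
\section{Introduction}
%
Aronhold and Coble knew how to write down a plane quartic in terms of its
bitangents (see \cite{Co}). In higher genus the role of the bitangents is played
by the theta hyperplanes of the canonical curve. Caporaso and Sernesi
\cite{CS1}, \cite{CS2} proved that these determine a generic curve, Lehavi
\cite{L1} treated all smooth plane quartics, and Grushevsky and Salvati Manni
\cite{GSM} studied the analogous question for gradients of odd theta functions
on Abelian varieties.

Explicit formulas beyond genus $3$ start with Lehavi's work \cite{L2} on generic
genus $4$ curves. It was extended to generic curves on a quadric cone in
\cite{CKRN}, and developed into formulas in theta constants in \cite{HPS}.
Lehavi \cite{L3} then treated generic curves of genus $5$, and \c{C}elik and
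Lehavi \cite{CL} found a different formula for generic curves of genera $6$ and
$7$. The proofs in \cite{L3} and \cite{CL} check one curve by computer and
appeal to semi-continuity, so they do not say for which curves the formulas are
valid; \cite{CL} asks for a conceptual argument. Our aim is to remove both the
genericity assumption and the computer from the main theorem of \cite{L3}.

Let $C$ be a smooth projective complex curve of genus $g\geq3$ with canonical
class $K$, and let $U=H^0(K)$. We write line bundles additively, and reserve the
word {\em trigonal} for non-hyperelliptic curves. A theta characteristic $\gth$
with $H^0(\gth)=\BC s_\gth$ defines the {\em theta hyperplane}
$l_\gth=s_\gth^2\in U$. For $0\neq\ga\in JC[2]$, the {\em Steiner system} is
\[
\gS_\ga=\{\gth: 2\gth=K,\ h^0(\gth)=h^0(\gth+\ga)=1\}.
\]
If $C$ is non-hyperelliptic and $g\leq5$, then every odd theta characteristic
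has $h^0=1$ by Clifford's theorem. Set
\[
S_\ga=\spn\{l_\gth\, l_{\gth+\ga}\}_{\gth\in\gS_\ga}\subset\Sym^2U,
\qquad
\BI_2(C)=\bigcap_{\ga\in JC[2]\sm\{0\}}S_\ga .
\]
For any $\ga\in JC[2]$ let $\mu_\ga:\Sym^2H^0(K+\ga)\to H^0(2K)$ be the
multiplication map, so that $I_2(C)=\ker\mu_0$ is the space of quadrics
enveloping the canonical image. The main theorem of \cite{L3} says that
$\BI_2(C)=I_2(C)$ for a generic curve of genus $5$. We prove the following:

\begin{thm}\label{T:main}
Let $C$ be any smooth curve of genus $5$.
\begin{enumerate}
\item If $C$ is neither hyperelliptic nor trigonal, then $\BI_2(C)=I_2(C)$.
\item If $C$ is trigonal, with pencil $M$ of degree $3$, then
$\BI_2(C)=\mu_0^{-1}(\BC\phi_0)$. Here the divisor of $\phi_0\in H^0(2K)$ is the
ramification divisor of $|M|$ plus the unique divisor in $|K-2M|$.
\item If $C$ is hyperelliptic, then $\BI_2(C)=0$.
\end{enumerate}
Moreover, $\BI_2(C)=I_2(C)$ for every non-hyperelliptic curve of genus $3$ or
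$4$.
\end{thm}

Part (1) includes the bielliptic curves, and allows any number of vanishing
theta nulls.

\begin{cor}
A genus $5$ curve has gonality $2$, $3$ or $4$ according as $\dim\BI_2(C)$ is
$0$, $4$ or $3$. In the last case the canonical curve is the zero scheme of
$\BI_2(C)$.
\end{cor}
\begin{proof}
For non-hyperelliptic $C$ we have $\dim I_2(C)=3$. If $C$ is not trigonal
either, it is the complete intersection of these quadrics.
\end{proof}

The first step of the proof works in all genera. It identifies $S_\ga$ with the
{\em Steiner space} of \cite{L2}, \cite{CKRN}, \cite{L3}.

\begin{thm}\label{T:span}
For every non-hyperelliptic curve $C$ and every $0\neq\ga\in JC[2]$ we have
$S_\ga=\mu_0^{-1}(\im\mu_\ga)$.
\end{thm}

It is conjectured in \cite{L3} that the theorem proved there generalizes to
higher genera. \c{C}elik and Lehavi \cite{CL} already point out that $\mu_\ga$
is generically surjective for $g\geq6$. By Theorem~\ref{T:span}, this rules out
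the literal generalization.

\begin{cor}
If $C$ is generic of genus $g\geq6$, or is any curve of Clifford index at least
$3$, then $\BI_2(C)=\Sym^2U$.
\end{cor}
\begin{proof}
All the $\mu_\ga$ are surjective. For Clifford index at least $3$, which covers
generic curves of genus $g\geq7$, see \cite{LS}. In genus $6$ use that $\mu_\ga$
is the codifferential of the Prym map, which is generically finite \cite{DS}.
\end{proof}

To pass from Theorem~\ref{T:span} to Theorem~\ref{T:main} we have to compute
$\bigcap\im\mu_\ga$, or dually the sum of the spaces
\[
N_\ga=(\im\mu_\ga)^\perp\subset H^0(2K)^*=H^1(T_C).
\]
These are the tangent spaces to the fibers of the Prym map. The idea is to
produce elements of $N_\ga$ by expressions which are {\em linear} in the theta
function with characteristic $\ga$. Riemann's addition formula then allows us to
sum over all $\ga$ at once.

Section~\ref{S:theta} derives the consequences of the addition formula that we
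need. Section~\ref{S:quintic} concerns the curve $W^1_4$ of a genus $5$ curve,
and Section~\ref{S:span} proves Theorem~\ref{T:span}. Section~\ref{S:net} is the
core of the paper; it computes $\sum N_\ga$ for genus $5$ curves cut out by
quadrics. Section~\ref{S:trig} does the same for trigonal curves of genus at
most $5$, and completes the proof.

As in \cite{L3}, the input of the formula is the set of theta hyperplanes
together with its Steiner systems. We do not recover the Steiner systems from
the unlabelled set. Nor do we decide whether the formula holds for some special
curves of genus $g\geq6$ and Clifford index at most $2$.
%
\section{Products of theta functions}\label{S:theta}
%
\begin{ntt}
Let $(A,\gT)$ be a principally polarized Abelian variety of dimension $n$, with
$\gT$ symmetric, and write $A=U^*/\Lambda$. For $m\in A[2]$ let $\vt_m$ be the
theta function with half-integer characteristic whose divisor is $\gT_m=\gT+m$,
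and let $\vt=\vt_0$. Each $\vt_m$ has a parity $\epsilon_m=\pm1$, and
\[
\vt_m(z+\lambda)=\chi_m(\lambda)j_\lambda(z)\vt_m(z)\qquad(\lambda\in\Lambda).
\]
Here $j_\lambda$ is the exponential of an affine function, and $m\mapsto\chi_m$
is an isomorphism $A[2]\to\mathrm{Hom}(\Lambda,\pm1)$. Let
$\cH_\ga=H^0(\gT+\gT_\ga)$ be the space of entire functions with factor of
automorphy $\chi_\ga j^2$. It has dimension $2^n$, has no base points, and is
preserved by $z\mapsto-z$. If $A$ is indecomposable, then $\cH_0$ embeds
$A/\pm1$ (see \cite{BL} \S4.8).
\end{ntt}

The next lemma is a form of Riemann's addition formula. The identity behind its
first corollary appears, in coordinates, in \cite{GSM} \S2.

\begin{lma}\label{L:basis}
For each $\ga\in A[2]$, the functions $F_m(x,y)=\vt_m(x+y)\vt_{m+\ga}(x-y)$,
$m\in A[2]$, form a basis of $\cH_\ga\otimes\cH_\ga$.
\end{lma}
\begin{proof}
Since $j_\lambda(x+y)j_\lambda(x-y)=j_\lambda(x)^2$, the function $F_m$ lies in
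$\cH_\ga$ for fixed $y$. The same holds for fixed $x$, because
$F_m(y,x)=\epsilon_{m+\ga}F_m(x,y)$. The $\vt_m$ are linearly independent, as
their characters are distinct. Hence so are the $4^n$ functions $F_m$.
\end{proof}

\begin{cor}\label{C:hess}
If $f\in\cH_\ga$ vanishes at $0$, then its quadratic Taylor term is a linear
combination of the products $d\vt_m(0)\,d\vt_{m+\ga}(0)$ with
$\vt_m,\vt_{m+\ga}$ odd. If $A$ is indecomposable, the squares $d\vt_m(0)^2$
span $\Sym^2U$.
\end{cor}
\begin{proof}
We may replace $f$ by its even part. Choose an even $h\in\cH_\ga$ with $h(0)=1$.
The function $f(x)h(y)-h(x)f(y)$ changes sign when $x,y$ are exchanged, and is
invariant under $(x,y)\mapsto(-x,-y)$. So its expansion involves only those
$F_m$ with $\epsilon_m=\epsilon_{m+\ga}=-1$. Putting $y=0$ gives the first
claim. For the second take $\ga=0$, and note that the cotangent space of
$A/\pm1$ at the origin is $\Sym^2U$.
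\end{proof}

\begin{cor}\label{C:sum}
Let $A$ be indecomposable, $e\in U^*\sm\Lambda$ and $\omega\in U$. Let $f$ be an
entire function with the same factor of automorphy as $\vt(z)\vt(z+e)$. Then
there are constants $a_m$ such that
\[
\sum_m a_m\vt_m(z+e)\,\vt_m(z)=0,\qquad
\sum_m a_m\vt_m(z+e)\,d\vt_m(z)=f(z)\,\omega .
\]
\end{cor}
\begin{proof}
Write $f(z)=f_0(z+e/2)$ with $f_0\in\cH_0$. Since $-e/2$ is not a $2$-torsion
point, there is $h\in\cH_0$ with $h(-e/2)=0$ and $dh(-e/2)=2\omega$. By
Lemma~\ref{L:basis},
\[
f_0\Big(\frac{z+w}2\Big)h\Big(\frac{z-w}2\Big)=\sum_m a_m\vt_m(w)\vt_m(z)
\]
for suitable $a_m$. Evaluate this identity, and its differential in $z$, at
$w=z+e$.
\end{proof}
%
\section{The singular locus of the theta divisor}\label{S:quintic}
%
\begin{ntt}\label{N:W}
From now on $C$ is non-hyperelliptic, unless stated otherwise. We identify $JC$
with $\Pic^{g-1}C$ by a theta characteristic, so that $\gT=W_{g-1}$ and $-1$
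becomes $\iota:L\mapsto K-L$. Let $W=W^1_{g-1}$. For $L\in W$ let
$Q_L\in I_2(C)$ be the quadratic Taylor term of $\vt$ at $L$. These terms form a
section of $I_2(C)\otimes\cO(\gT)$ over $W_{\mathrm{red}}$.

We use the Riemann--Kempf theorem (\cite{ACGH} chapter VI). If $h^0(L)=1$, then
$d\vt$ at $L$ spans $H^0(L)\cdot H^0(K-L)$. In particular the non-zero
$d\vt_m(0)$ are the theta hyperplanes. If $h^0(L)=2$, then $Q_L\neq0$ is the
determinant of the $2\times2$ matrix of $H^0(L)\otimes H^0(K-L)\to U$.

Welters (\cite{W} \S2) proved that $\{a:a+W\subset\gT\}=C-C$ for $g\geq5$. On a
non-hyperelliptic curve $C-C$ contains no point of order two. Therefore
\begin{equation}\label{E:welters}
\vt_\ga\text{ does not vanish on all of }W\qquad(g\geq5,\ \ga\neq0).
\end{equation}
\end{ntt}

In the rest of this section $C$ has genus $5$ and is not trigonal, and
$I=I_2(C)$.

\begin{dsc}[The discriminant quintic]\label{D:quintic}
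Let $\gC\subset\BP I=\BP^2$ be the discriminant of the net of quadrics. The
following facts are classical; see \cite{ACGH} chapters IV and V, and chapter VI
exercise batch F.
\begin{itemize}
\item $\gC$ is a reduced quintic. Its smooth points are the quadrics of rank
$4$.
\item $W$ is a connected curve with homology class $[W]=2[C]$, and $h^0(L)=2$
for all $L\in W$.
\item $L\mapsto[Q_L]$ is a double cover $\pi:W\to\gC$ with involution $\iota$.
It is \'etale over the smooth locus of $\gC$. There the tangent line $T_LW$ is
the vertex $\BC v_L\subset U^*$ of $Q_L$, which is the annihilator of
$H^0(L)\cdot H^0(K-L)$.
\end{itemize}
Locally $W$ is cut out by the entries of a $2\times2$ matrix with determinant
$\vt$. So $W$ is a local complete intersection, and is reduced. Its normal
bundle has fibers $H^0(L)^*\otimes H^1(L)$, and thus has determinant
$\cO_W(2\gT)$. Writing $\cO_W(1)=\pi^*\cO(1)=\cO_W(\gT)$, we get
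$\omega_W\cong\cO_W(2)$.

This description holds in families. Over the irreducible space of nets with
smooth base curve, the curves $W$ therefore form a flat family, and locally on
the base the isomorphism $\omega_W\cong\cO_W(2)$ can be chosen holomorphically.
We let $\iota$ act on $\cO_W(k)$ as on any pullback from $\gC$. The isomorphism
then commutes with $\iota$ up to a sign, which is constant in the family. For
smooth $\gC$ it is the pullback of $\omega_\gC\cong\cO_\gC(2)$, so the sign is
$+1$.
\end{dsc}

Embed $U^*$ in $U\otimes I^*=\mathrm{Hom}(I,U)$ by
$u\mapsto(Q\mapsto\partial_uQ)$.

\begin{lma}\label{L:eigen}
Pulling back forms from $\BP^2$ and restricting $1$-forms from $JC$ gives the
following decompositions into invariant and anti-invariant parts:
\[
H^0(\cO_W(2))=\Sym^2I^*\oplus U,\qquad
H^0(\cO_W(3))=\Sym^3I^*\oplus(U\otimes I^*)/U^*.
\]
For $\ga\neq0$, the section $\vt_\ga^2|_W$ is the pullback of a non-zero conic
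$c_\ga$.
\end{lma}
\begin{proof}
The first summands inject, since $\gC$ is a reduced quintic. Let $\cM$ be the
cokernel of the tautological map $U^*\otimes\cO(-1)\to U\otimes\cO$ on $\BP^2$.
It is a Cohen--Macaulay sheaf on $\gC$ with $H^0(\cM)=U$ and
$H^0(\cM(1))=(U\otimes I^*)/U^*$. On the smooth locus of $\gC$ it is the line
bundle with fibers $U/v_L^\perp=T_L^*W$. As $\cM$ has no sections with finite
support, the second summands inject too, and they are anti-invariant. Since $W$
has arithmetic genus $11$, we have $h^0(\cO_W(2))=11=6+5$ and
$h^0(\cO_W(3))=20=10+10$. This proves the decompositions.

The quotient of $\vt_\ga^2$ by a product of two second derivatives of $\vt$ is
an even function. So $\vt_\ga^2|_W$ is invariant. It is non-zero by
\eqref{E:welters}.
\end{proof}

\begin{lma}\label{L:restrict}
The restriction $H^0(JC,3\gT)\to H^0(\cO_W(3))$ is surjective.
\end{lma}
\begin{proof}
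As $H^1(JC,2\gT)=0$, it suffices to show that
$H^1(\gT,\mathcal I_W(3\gT))=0$, where $\mathcal I_W\subset\cO_\gT$. Let
$\gT^\circ$ be $\gT$ minus the finitely many singular points of $W$. Near a
smooth point of $W$ we have $\vt=z_1z_4-z_2z_3$ in suitable local coordinates.
Hence the blow-up of $\gT^\circ$ along $W$ is smooth and resolves the Gauss map.
Extend it to a projective resolution $r:\widetilde\gT\to\gT$ on which the Gauss
map is a morphism, and let $G$ be the pullback of the hyperplane class. Over
$\gT^\circ$, with exceptional divisor $E$, we have
\[
G=r^*\gT-E,\qquad K_{\widetilde\gT}=r^*\gT+E .
\]
The Gauss map is generically finite, so $G$ is nef and big. By
Kawamata--Viehweg vanishing and the Leray sequence, the sheaf
$\mathcal F=r_*\cO(K_{\widetilde\gT}+2G)$ has $H^1(\mathcal F)=0$. It is a
subsheaf of $\omega_\gT(2\gT)=\cO_\gT(3\gT)$, and it equals
$\mathcal I_W(3\gT)$ on $\gT^\circ$. Since $W$ is a reduced curve,
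$\mathcal F\subset\mathcal I_W(3\gT)$, and the quotient has finite support. The
claim follows.
\end{proof}
%
\section{The span of a Steiner system}\label{S:span}
%
In this section $g\geq3$ is arbitrary and $\ga\neq0$. In genus $4$, the
correspondence used in the next proof is Milne's (see \cite{HPS}).

\begin{lma}\label{L:prym}
We have $\mu_0(S_\ga)=\im\mu_\ga$.
\end{lma}
\begin{proof}
Let $p:\widetilde C\to C$ be the double cover defined by $\ga$, with involution
$\sigma$. We use Mumford's description of its Prym variety $(P,\Xi)$ in
\cite{Mu} \S\S6--7. The variety $P$ consists of the $L$ with $\Nm L=K$ and
$h^0(L)$ even, and its cotangent space is $H^0(K+\ga)$. A point $L$ is a smooth
point of $\Xi$ exactly when $H^0(L)$ has a basis $s,t$ with
$s\,\sigma^*t-t\,\sigma^*s\neq0$. This form is then the tangent hyperplane.
Finally, $P$ is indecomposable because $C$ is not hyperelliptic.

The fixed points of the symmetry $L\mapsto K_{\widetilde C}-L=\sigma^*L$ are
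pullbacks of theta characteristics, and
$H^0(p^*\gth)=H^0(\gth)\oplus H^0(\gth+\ga)$. So $p^*\gth$ is a smooth point of
$\Xi$ exactly when $\gth\in\gS_\ga$, and its tangent hyperplane is
$s_\gth s_{\gth+\ga}$. By Corollary~\ref{C:hess}, applied to $P$, the squares of
these sections span $\Sym^2H^0(K+\ga)$. It remains to note that
$\mu_\ga((s_\gth s_{\gth+\ga})^2)=\mu_0(l_\gth l_{\gth+\ga})$ up to a non-zero
scalar.
\end{proof}

\begin{lma}\label{L:cone}
If $L\in W$ and $h^0(L+\ga)=0$, then $Q_L\in S_\ga$.
\end{lma}
\begin{proof}
Let $e\in U^*$ lift $L$. The function $f_e(z)=\vt(z+e)\vt_\ga(z-e)$ lies in
$\cH_\ga$, and its Taylor series starts with $\vt_\ga(-e)Q_L$, where
$\vt_\ga(-e)\neq0$. Apply Corollary~\ref{C:hess}.
\end{proof}

\begin{lma}\label{L:g13}
Let $g\geq4$ and let $M$ be a pencil of degree $3$. If $0\neq s\in H^0(M+\ga)$,
then $s^2\notin\Sym^2H^0(M)$, and $2M=K$.
\end{lma}
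\begin{proof}
Otherwise $2\,\mathrm{div}(s)$ is the sum of two members of $|M|$. Distinct
members are disjoint and have odd degree, so the two coincide, which forces
$\ga=0$. Thus $h^0(2M)\geq4$, and $2M=K$ by Clifford's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:span}]
By Lemma~\ref{L:prym} we must show that $I_2(C)\subset S_\ga$, and we may assume
$g\geq4$.

{\em Case 1: $C$ is trigonal and $2M\neq K$.} By Lemma~\ref{L:g13},
$h^0(K-M+\ga)=g-4$. So Lemma~\ref{L:cone} applies to $L=M+D$ for a general
effective $D$ of degree $g-4$. Let $D$ run over the subsets of this size of a
set of $g-2$ general points. The $Q_L$ are then the $2\times2$ minors of the
matrix of $H^0(M)\otimes H^0(K-M)\to U$, in the basis of $H^0(K-M)$ dual to
these points. These minors span $I_2(C)$.

{\em Case 2: $g=4$ and $2M=K$.} By Lemma~\ref{L:cone} we may assume that $M+\ga$
is effective. Then $H^0(M+\ga)=\BC s$, since $M$ is the only pencil of degree
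$3$. Let $e$ lift $M$, and let $v$ span the vertex of $Q_M$. Differentiating
$f_e$ with respect to $e$ shows that
\[
\partial_v\vt(z+e)\,\vt_\ga(z-e)-\vt(z+e)\,\partial_v\vt_\ga(z-e)\in\cH_\ga .
\]
The first term vanishes to order at least $3$ at $z=0$. The second starts with
$\partial_v\vt_\ga(-e)Q_M$. The coefficient is non-zero, because $d\vt_\ga(-e)$
spans $\BC s^2$ and $s^2\notin\Sym^2H^0(M)=v^\perp$. Apply
Corollary~\ref{C:hess}.

In the remaining cases, let $\ell$ be a linear form on $I_2(C)$ which vanishes
on $I_2(C)\cap S_\ga$. We show that $\ell=0$. By Lemma~\ref{L:cone},
\begin{equation}\label{E:prod}
\ell(Q_L)\,\vt_\ga(L)=0\qquad\text{for all }L\in W.
\end{equation}

{\em Case 3: $g=5$ and $C$ is not trigonal.} By \eqref{E:prod} the cubic
$\ell c_\ga$ vanishes on the reduced quintic $\gC$. So $\ell=0$.

{\em Case 4: $g\geq6$ and $C$ is neither trigonal nor bielliptic.} Here $W$ is
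irreducible, by Teixidor \cite{T}. So $\ell(Q_L)=0$ on $W$, by \eqref{E:welters}
and \eqref{E:prod}. The $Q_L$ span $I_2(C)$ by Green's theorem \cite{G}.

{\em Case 5: $g\geq6$ and $p:C\to E$ is bielliptic.} (For the structure of $W$
in this case compare \cite{W} \S3.) Write $p_*\cO_C=\cO_E\oplus\cO_E(-\gd)$, so
that $K=p^*\gd$. The hyperplane $H^0(\gd)\subset U$ is the annihilator of the
direction $o$ of $p^*JE$. The quadrics $Q\in I_2(C)$ with $Q(o)=0$ form a
hyperplane, namely the space $I_2(\gd)$ of quadrics containing
$E\subset|\gd|^*$. Let $Z_1\subset W$ be the component swept out by the elliptic
curves $p^*\Pic^2E+D$, with $D$ effective of degree $g-5$. Then $Q_L(o)=0$ on
$Z_1$, so by Green's theorem $W$ has other components.

If $L\in W\sm Z_1$, then $p_*L$ has rank $2$, degree $0$, at least two
independent sections, and no line subsheaf of degree $2$. Such a bundle is
semistable, and hence trivial. Therefore $\Nm L=\gd$. Moreover the curve
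$L+p^*JE$, of degree $2$ with respect to $\gT$, is not contained in $\gT$, so
$Q_L(o)\neq0$.

Let $Z\neq Z_1$ be a component of $W$; it has dimension $g-4$. Then $Z\cap Z_1$
is the zero locus on $Z$ of the section $Q_L(o)$ of an ample bundle, so it has
dimension $g-5$. It lies in the image of
\[
\{(\eta,D)\in\Pic^2E\times C^{(g-5)}:2\eta+p_*D=\gd\}
\]
under $(\eta,D)\mapsto p^*\eta+D$. This \'etale cover of $C^{(g-5)}$ is
irreducible, since $\pi_1(C)\to\pi_1(E)$ is onto. Hence $Z$ contains its whole
image, and so contains four points of each curve $p^*\Pic^2E+D$. These curves
have degree $2$. Thus {\em a section of $\cO(\gT)$ or $\cO(\gT_\ga)$ over
$W_{\mathrm{red}}$ which vanishes on $Z$ also vanishes on $Z_1$}.

By \eqref{E:welters} we can therefore choose $Z\neq Z_1$ with
$\vt_\ga|_Z\neq0$. By \eqref{E:prod}, $\ell(Q_L)$ vanishes on $Z$, and hence on
$Z_1$. For general $D$, the quadrics $Q_{p^*\eta+D}$ span the pencil
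$I_2(\gd-p_*D)$ of an elliptic quartic. These pencils span $I_2(\gd)$, by
induction on the degree. Indeed, let $\deg\gd'=n\geq5$, so that
$\dim I_2(\gd')=n(n-3)/2$. For $x\neq y$, the spaces $I_2(\gd'-x)$ and
$I_2(\gd'-y)$ meet in $I_2(\gd'-x-y)$. So their sum is a hyperplane in
$I_2(\gd')$, all of whose members contain the chord $\overline{xy}$. No quadric
contains all chords, so the $I_2(\gd'-x)$ with $x$ general span $I_2(\gd')$.

It follows that $\ell$ is a multiple of $Q\mapsto Q(o)$. As $\ell(Q_L)$ vanishes
on $Z\sm Z_1$, we get $\ell=0$.
\end{proof}
%
\section{Genus 5 curves cut out by quadrics}\label{S:net}
%
\begin{dsc}[Two facts on deformations]\label{D:def}
For a canonical curve, $H^1(T_{\BP^{g-1}}|_C)$ is dual to
$H^0(\Omega_{\BP^{g-1}}(1)|_C)=0$. Hence
$H^0(\cN_{C/\BP^{g-1}})\to H^1(T_C)$ is surjective.

If $X=\{F=0\}$ is a smooth curve on a smooth surface $Y$, then
$T_Y=\Omega_Y(-K_Y)$ identifies the normal sequence of $X$ with the twisted
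conormal sequence
\begin{equation}\label{E:normal}
0\to T_X\xrightarrow{\ dF\ }\Omega_Y(-K_Y)|_X\to\omega_X(-K_Y)=\cN_{X/Y}\to0 .
\end{equation}
Let $\partial:H^0(\cN_{X/Y})\to H^1(T_X)$ be the coboundary, i.e.\ the
Kodaira--Spencer map. If a rational section $\tilde\gb$ of the middle term lifts
$\gb\in H^0(\cN_{X/Y})$, then the polar part of $\tilde\gb$ has values in $T_X$,
and it represents $\partial\gb$ up to sign.
\end{dsc}

In the rest of this section $C$ has genus $5$ and is not trigonal. We view
$H^1(T_C)$ as the space of linear forms on $\Sym^2U$ which vanish on $I$.

\begin{prd}\label{PD:psi}
Let $\rho:H^0(JC,3\gT)\to(U\otimes I^*)/U^*$ be restriction to $W$, followed by
projection to the anti-invariant part in Lemma~\ref{L:eigen}. The composition
\[
U\otimes U\otimes I^*\to\mathrm{Hom}(I,\Sym^2U)\to H^0(\cN_{C/\BP^4})\to
H^1(T_C)
\]
kills $U\otimes U^*$, whose elements give linear vector fields on $\BP^4$.
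Composing it with $1\otimes\rho$ defines
\[
\Psi:U\otimes H^0(JC,3\gT)\to H^1(T_C).
\]
The map $\Psi$ is surjective, and it varies holomorphically with the net.
\end{prd}
\begin{proof}
We have $H^0(\cN_{C/\BP^4})=\mathrm{Hom}(I,H^0(2K))$. So surjectivity follows
from Lemma~\ref{L:restrict}, the surjectivity of $\mu_0$, and \ref{D:def}. In a
local family of nets as in \ref{D:quintic}, all the spaces involved have
constant dimension. They form vector bundles, and the decomposition in
Lemma~\ref{L:eigen} is an isomorphism of bundles.
\end{proof}

We regard $U\otimes H^0(3\gT)$ as the space of $1$-forms on $JC$ with values in
$\cO(3\gT)$. For $\ga\in JC[2]$ and $t\in\cH_\ga$, the factors of automorphy
show that
\[
[\vt_\ga,t]:=2t\,d\vt_\ga-\vt_\ga\,dt=3t\,d\vt_\ga-d(t\vt_\ga)
\]
is such a form.

\begin{prp}\label{P:key}
For all $\ga\neq0$ and $t\in\cH_\ga$ we have $\Psi([\vt_\ga,t])\in N_\ga$.
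\end{prp}
\begin{proof}
{\em Step 1: reduction to a general net.} The spaces $\cH_\ga$ and $H^0(K+\ga)$
form vector bundles over a local family of nets. The claim is the vanishing of a
holomorphic pairing between $\cH_\ga$ and $\Sym^2H^0(K+\ga)$, so it is enough to
prove it for a general net. By Dixon's theorem \cite{Di}, $\gC$ is then a
general plane quintic. In particular $\pi$ is \'etale, and so
$c_\ga\cdot\gC=2D$ for some divisor $D$ of degree $5$.

The conic $c_\ga$ is not a double line. If it were, $\cO(\gT_\ga-\gT)$ would be
trivial on $W$. But restriction to $W$ maps $\Pic^0(JC)$ isomorphically onto the
Prym variety of $\pi$ (Masiewicki \cite{Ma}).

Now count parameters in the $21$-dimensional space of quintic forms. Those which
cut an even divisor on some pair of distinct lines depend on at most
$4+(3+3)+10=20$ parameters, since on each line they cut the common point plus an
even divisor. Those which cut twice a non-reduced divisor on some smooth conic
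depend on at most $5+5+10=20$ parameters. Hence $c_\ga$ is smooth and $D$ is
reduced. Consequently $\gT_\ga$ meets $W$ transversally, in the ten points of
$Z=\pi^{-1}D$.

{\em Step 2: description of $N_\ga$.} Let $N'\subset H^1(T_C)$ consist of those
linear combinations of the five evaluations $q\mapsto q(v_L)$, $\pi L\in D$,
which vanish on $I$. We claim that $N_\ga=N'$.

The restriction to $I$ of $q\mapsto q(v_L)$ is the tangent line of $\gC$ at
$\pi L$, which is also tangent to $c_\ga$. Five tangents of a smooth conic span
$I^*$, so $\dim N'\leq2$. On the other hand $\dim N_\ga\geq12-10=2$. It thus
suffices to prove that $N_\ga\subset N'$.

For $L\in Z$, the tangent hyperplane to $\gT_\ga$ at $L$ is $\omega_L=ss'$, with
$s\in H^0(L+\ga)$ and $s'\in H^0(K-L+\ga)$. For $u\in H^0(L)$ and
$u'\in H^0(K-L)$ we have
\[
\omega_L\cdot uu'=(su')(s'u)\in\im\mu_\ga .
\]
So any $\xi\in N_\ga$, viewed as a symmetric map $U\to U^*$, satisfies
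$\xi(\omega_L)=\lambda_Lv_L$ for some scalar $\lambda_L$.

The map sending $a\in JC$ to the sum of the points of $W\cdot(\gT_\ga+a)$ is
$a\mapsto2a+\mathrm{const}$. Indeed, its linear part depends only on the class
of the curve, it is the identity for $C$, and $[W]=2[C]$ (see \cite{BL} \S5.4
and \S11.6). Differentiating at $a=0$ and transposing gives
\[
2\omega=\sum_{L\in Z}\frac{\omega(v_L)}{\omega_L(v_L)}\,\omega_L
\qquad(\omega\in U).
\]
Applying $\xi$, we find that
$2\xi=\sum_{L\in Z}\lambda_L\,\omega_L(v_L)^{-1}\,v_L\otimes v_L$. So
$\xi\in N'$.

{\em Step 3: $\Psi$ in terms of the quintic.} Let
$\gb=\sum\omega_i\otimes f_i\in U\otimes H^0(3\gT)$. Denote by
$\gb^+\in H^0(\omega_\gC(3))=H^0(\cN_{\gC/\BP^2})$ the invariant part of its
restriction to $W$. The $\omega_i$ are anti-invariant, so
$\gb^+=\sum\omega_i\,\rho(f_i)$. By definition, $\Psi(\gb)$ is the
Kodaira--Spencer class of a deformation $Q+\varepsilon\dot Q$ of the net, where
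$\dot Q\in\Sym^2U\otimes I^*$ restricts to $\gb^+$ in $H^0(\omega_W^2(1))$.

The equation $\det Q$ of $\gC$ changes by $\tr(\adj(Q)\dot Q)$. At $\pi L$, the
matrix $\adj Q$ is a non-zero multiple of $v_L\otimes v_L$. So $\adj Q$ is a
trivialization of $T_W^2(4)$, and such a trivialization is unique up to a
constant. Hence the induced deformation of $\gC$ has class $\partial\gb^+$, up
to a non-zero constant. The induced deformation of $W$ is its pullback under
$\pi$.

For a family of curves $X$ and holomorphic families of $1$-forms
$\omega,\omega'$, the Kodaira--Spencer class pairs with $\omega\omega'$ to a
universal constant times $\int_X\nabla\omega\wedge\omega'$, where $\nabla$ is
the Gauss--Manin derivative. Apply this to $X=C$ and to $X=W$, with forms pulled
back from the family of Jacobians. Since $[W]=2[C]$, we obtain
\begin{equation}\label{E:period}
\Psi(\gb)(q)=\mathrm{const}\cdot\langle\partial\gb^+,\bar q\rangle
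\qquad(q\in\Sym^2U),
\end{equation}
where $\bar q\in H^0(\omega_\gC^2)$ is defined by $\pi^*\bar q=q|_W$. Note that
$\bar q$ vanishes at $\pi L$ exactly when $q(v_L)=0$.

{\em Step 4: conclusion.} Take $\gb=[\vt_\ga,t]$, and put $b=t\vt_\ga|_W$. In a
local trivialization of $\cO_W(1)$ pulled back from $\BP^2$ we have
$\gb|_W=\frac32\,b\,dc_\ga/c_\ga-db$. By Lemma~\ref{L:eigen}, the invariant part
$b^+$ of $b$ is a plane cubic. It vanishes on $D$, since $b$ vanishes on the
$\iota$-invariant set $Z$. The expression
\[
\tilde\gb=\tfrac32\,b^+\,\frac{dc_\ga}{c_\ga}-db^+
\]
does not depend on the trivialization of $\cO(1)$. It is thus a rational section
of $\Omega_{\BP^2}(3)|_\gC$, and it lifts $\gb^+$. Since $c_\ga$ cuts $2D$ and
$b^+$ vanishes on $D$, the poles of $\tilde\gb$ are at most simple and lie on
$D$. By \ref{D:def}, $\partial\gb^+$ annihilates $H^0(\omega_\gC^2(-D))$. By
\eqref{E:period}, $\Psi(\gb)$ then kills every $q$ vanishing at the five points
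$v_L$. Hence $\Psi(\gb)\in N'=N_\ga$.
\end{proof}

\begin{cor}\label{C:net}
For every non-hyperelliptic, non-trigonal curve of genus $5$ we have
$\sum_{\ga\neq0}N_\ga=H^1(T_C)$.
\end{cor}
\begin{proof}
The products $\vt(z+a)\vt(z+e-a)\vt(z-e)$ span $H^0(3\gT)$, since their span is
invariant under the theta group, which acts irreducibly. By continuity, those
with $e\notin\Lambda$ suffice. As $\Psi$ is surjective, it is enough to show
that $\Psi(\gb)\in\sum_{\ga\neq0}N_\ga$ for
$\gb=\omega\otimes f(z)\vt(z-e)$, with $e,f,\omega$ as in Corollary~\ref{C:sum}.

Take the constants $a_m$ from that corollary, and set
$t_m=a_m\vt_m(z+e)\vt(z-e)\in\cH_m$. Then $\sum t_m\vt_m=0$ and
$\sum t_m\,d\vt_m=\gb$, so
\[
3\gb=\sum_{m\in JC[2]}[\vt_m,t_m].
\]
The coefficients of $[\vt_0,t_0]$ vanish on $W$, because $\vt$ and its first
derivatives do. So $\Psi$ kills this term. Proposition~\ref{P:key} applies to
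all the others.
\end{proof}
%
\section{Trigonal curves, and the proof of the main theorem}\label{S:trig}
%
\begin{ntt}
Let $C$ be non-hyperelliptic of genus $3$ or $4$, or trigonal of genus $5$. We
view $C$ as a curve $\{F=0\}$ on a smooth surface $Y$ with a divisor class $H$,
as follows.
\begin{itemize}
\item If $g=3$, then $Y=\BP^2$ and $H$ is a line.
\item If $g=4$, then $Y$ is the quadric containing $C$, or its minimal
resolution if it is a cone, and $H$ is a plane section.
\item If $g=5$, then $Y$ is the cubic scroll containing $C$. It is the blow-up
of $\BP^2$ at $(0:0:1)$, with exceptional curve $E$, and $H$ is the pullback of
a line. We have $C\sim5H-2E$, and on $C$ we have $M=H-E$ and $K=2H-E$. Sections
of $dH-eE$ are forms of degree $d$ in $x,y,z$ of degree at most $d-e$ in $z$.
\end{itemize}
Put $H'=-K_Y-H$. It restricts to $2K$, $K$, $K$ in the three cases.

All sections over $C$ of $2H$, $H+K$ and $2K$ lift to sections over $Y$ of $2H$,
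$H+K_Y+C$ and $2K_Y+2C$. Also, the multiplication
$U\otimes H^0(C,H+H')\to H^0(\cN_{C/Y})$ is surjective. For $g=3,4$ both facts
follow from projective normality. For $g=5$, each of the three classes minus $C$
has degree $-1$ on the rulings, and so has no cohomology. The second fact holds
because $H^1(\cO_Y)=0$, and every monomial in $H^0(Y,5H-2E)$ is a product of
monomials from $H^0(Y,2H-E)$ and $H^0(Y,3H-E)$.
\end{ntt}

\begin{prd}\label{PD:xi}
Let $\ga\in JC[2]$, $0\neq s\in H^0(C,H+\ga)$ and $t\in H^0(C,H'+\ga)$. Let $Z$
be the zero scheme of $s$, and let $c\in H^0(Y,2H)$ lift $s^2$. The differential
$dc$ is well defined on $Z$, and its image in $\omega_C(2H)|_Z$ is $2s\,ds=0$.
So $dc=\nu\,dF$ on $Z$, for a unique $\nu\in H^0(Z,2H-C)$. Let
$\xi_{s,t}\in H^1(T_C)$ be the class of the polar part $t\nu/s$; that is,
\[
\xi_{s,t}(\phi)=\Res_Z(\phi\,t\,\nu/s)\qquad(\phi\in H^0(2K)).
\]
Then $\xi_{s,t}\in N_\ga$. In particular $\xi_{s,t}=0$ if $\ga=0$.
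\end{prd}
\begin{proof}
Let $u\in H^0(K+\ga)$. Lift $su$ and $u^2$ to sections $b$ and $k$ on $Y$. Then
$b^2-ck=\ell F$ for some section $\ell$. Differentiate and restrict to $Z$,
where $b$, $c$ and $F$ vanish. This gives $u^2\nu=-\ell$ on $Z$. Hence
$-\xi_{s,t}(u^2)$ is the sum of all the residues of the rational $1$-form
$t\ell/s$ on $C$, which is zero.
\end{proof}

\begin{prp}\label{P:surface}
The space $\sum_{\ga\neq0}N_\ga$ contains $\partial H^0(\cN_{C/Y})$.
\end{prp}
\begin{proof}
Choose general effective divisors $D,D'$ on $C$ such that $L=H-D$ and $L'=H'-D'$
have degree $g$, and let $s_D,s_{D'}$ be their equations. As $\deg D'>0$, we
have $L\neq L'$. Translate the Abel--Jacobi curve so that $\cO(\gT)$ restricts
to $L$. Choose $e\notin\Lambda$ so that $\vt(z+e)$ restricts to a section of
$L'$. With $f,\omega,a_m$ as in Corollary~\ref{C:sum}, put
\[
s_m=s_D\,\vt_m|_C\in H^0(H+m),\qquad
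t_m=a_m\,s_{D'}\,\vt_m(z+e)|_C\in H^0(H'+m).
\]
Use one local trivialization of $H$ for all $m$, and flat local trivializations
of the bundles $m$. Then
\[
\sum s_mt_m=0,\qquad
\sum t_m\,ds_m=s_Ds_{D'}f\omega=:\gb\in H^0(\cN_{C/Y}).
\]
Drop the terms with $s_m=0$, let $c_m\in H^0(Y,2H)$ lift $s_m^2$, and consider
\[
\tilde\gb=\frac12\sum_m s_mt_m\,\frac{dc_m}{c_m}.
\]
Changing the trivialization of $H$ on $Y$ adds a multiple of $\sum s_mt_m=0$. So
$\tilde\gb$ is a global rational section of the middle term of \eqref{E:normal}.
It lifts $\gb$, and its polar part is $\frac12\sum t_m\nu_m/s_m$. Therefore
$\partial\gb=\pm\frac12\sum\xi_{s_m,t_m}$ lies in $\sum_{\ga\neq0}N_\ga$.

It remains to see that these $\gb$ span $H^0(\cN_{C/Y})$. The restrictions
$f|_C$ fill $H^0(L+L')$, since the functions $\vt(z+a)\vt(z+e-a)$ cut out a
$g$-dimensional family of divisors in $|L+L'|=\BP^g$. As $D$ and $D'$ vary, the
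spaces $s_Ds_{D'}H^0(L+L')$ span $H^0(C,H+H')$. Finally, $\omega\in U$ is
arbitrary.
\end{proof}

If $g=5$, or if $g=4$ and the quadric is a cone, then $h^0(K-2M)=1$. In both
cases define $\phi_0$ as in Theorem~\ref{T:main}.

\begin{cor}\label{C:surface}
The space $\bigcap_{\ga\neq0}\im\mu_\ga$ is zero if $g=3$, or if $g=4$ and the
quadric is smooth. In the other two cases it is contained in $\BC\phi_0$.
\end{cor}
\begin{proof}
We compute the annihilator of $\im\partial$. For $g=3$ it is zero by
\ref{D:def}. For $g=4$, with quadric $Q$, we have
$\cN_{C/\BP^3}/\cN_{C/Y}=2K$, and the linear vector fields map onto the span of
the $\omega\,\partial_uQ$ in $H^0(2K)$. This span is everything if $Q$ is
smooth, and a hyperplane if $Q$ is a cone. By \ref{D:def}, $\partial$ is onto in
the first case, and has corank at most $1$ in the second.

For $g=5$, the bundle $T_Y|_C$ is an extension of $2M$ by $H+E$. We have
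$h^1(H+E)=h^0(M-E)=0$, as no ruling contains the length two scheme $E\cap C$. So
the corank of $\partial$ is at most $h^1(2M)=1$.

In the last two cases $\im\partial$ is killed by the composition
$H^1(T_C)\to H^1(T_Y|_C)\to H^1(2M)$. Its dual $H^0(K-2M)\to H^0(2K)$ is
multiplication by the equation of the ramification divisor, and has image
$\BC\phi_0$. So this line is the annihilator.
\end{proof}

\begin{lma}\label{L:four}
If $g=4$ and $2M=K$, then $\phi_0\notin\im\mu_\ga$ whenever $M+\ga$ is odd.
\end{lma}
\begin{proof}
Let $x,y$ be a basis of $H^0(M)$, let $s$ span $H^0(M+\ga)$, and put $z=s^2$. By
Lemma~\ref{L:g13}, $x,y,z$ are coordinates on the cone $\BP(1,1,2)$. Complete
$sx,sy$ to a basis of $H^0(K+\ga)$ by a section $u$. After modifying $u$ by a
combination of $sx$ and $sy$, the product $su\in H^0(3M)$ is a cubic form
$b(x,y)$. Write $u^2=k=k_0z^2+k_2z+k_4$, where $k_i$ is a form of degree $i$ in
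$x,y$. Then $C$ has equation $F=zk-b^2$, and $k_0\neq0$ since $C$ misses the
vertex. Now
\[
\phi_0=\partial_zF=3k-k_2z-2k_4,\qquad
\im\mu_\ga=\spn\{zx^2,zxy,zy^2,bx,by,k\}.
\]
If $\phi_0\in\im\mu_\ga$, then $b$ divides $k_4$. But then $C$ is singular where
$z=b=0$.
\end{proof}

The next lemma reflects Recillas's theorem \cite{R} that the Prym varieties of a
trigonal curve are Jacobians. We prove it directly, by Dixon's method \cite{Di}.

\begin{lma}\label{L:five}
If $g=5$, then $\phi_0\in\im\mu_\ga$ for every $\ga\neq0$.
\end{lma}
\begin{proof}
View $F$ as a plane quintic of degree $3$ in $z$. The twisted vector field
$\partial_z$ is tangent to the rulings and vanishes simply along $E$. So the
section $\partial_zF$ of $4H-2E$ restricts to $\phi_0$, up to a scalar.

By Lemma~\ref{L:g13} and Riemann--Roch, $H^0(H+\ga)=\BC s$. Complete $sx,sy$ to
a basis of $H^0(K+\ga)$ by $w_1,w_2$, and put $w_3=s$. Let $B$ be the symmetric
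$3\times3$ matrix of forms lifting the products $w_iw_j$. Its entries have
degree at most $2$ in $z$, and $\det B$ has degree $10$. Since $B$ has rank at
most one along $C$, we have
\[
\adj B=F\cdot G,\qquad\det B=\lambda F^2,
\]
for a matrix of forms $G$ and a constant $\lambda$.

We check that $\lambda\neq0$. A general ruling meets $C$ in three points $p_i$.
They impose independent conditions on $H^0(K+\ga)$, as $h^0(K+\ga-M)=1$. So the
vectors $w(p_i)\in\BC^3$ are independent. On this ruling
$B=\sum_iP_i(z)\,w(p_i)w(p_i)^T$, where the $P_i$ are the quadratic Lagrange
interpolation polynomials. Hence $\det B$ restricts to a non-zero multiple of
$P_1P_2P_3$.

Differentiating $\det B=\lambda F^2$ gives
$\tr(G\,\partial_zB)=2\lambda\,\partial_zF$. Since $\tr(BG)=3\lambda F$, it
follows that $\tr(B\,\partial_zG)=\lambda\,\partial_zF$. On $C$ this reads
\[
\lambda\,\partial_zF=\sum_{i,j}(\partial_zG_{ij})\,w_iw_j .
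\]
The entries of $G$ have degree at most $1$ in $z$. So $\partial_zG_{ij}$ is a
form in $x,y$, whose degree is the number of indices among $i,j$ equal to $3$.
The right hand side is thus a quadratic form in $w_1,w_2,sx,sy$.
\end{proof}

\begin{proof}[Proof of the main theorem]
For non-hyperelliptic $C$, Theorem~\ref{T:span} gives
\[
\BI_2(C)=\mu_0^{-1}\Big(\bigcap_{\ga\neq0}\im\mu_\ga\Big).
\]
Part (1) now follows from Corollary~\ref{C:net}. Part (2) follows from
Corollary~\ref{C:surface} and Lemma~\ref{L:five}. The statement for genera $3$
and $4$ follows from Corollary~\ref{C:surface} and Lemma~\ref{L:four}.

Finally, let $C$ be hyperelliptic of genus $5$. Identify $U$ with the binary
quartics, and $\Sym^2U$ with the symmetric forms of bidegree $(4,4)$ on
$\BP^1\times\BP^1$. Let $\lambda_1,\dots,\lambda_{12}$ be linear forms vanishing
at the branch points. The theta hyperplanes are the products of four distinct
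$\lambda_i$. If $\ga$ is the difference of the $i$th and $j$th Weierstrass
points, the pairs coming from $\gS_\ga$ have the form
$\{h\lambda_i,h\lambda_j\}$. So every element of $S_\ga$ is divisible by
$\lambda_i\otimes\lambda_j+\lambda_j\otimes\lambda_i$. These are $66$ distinct
irreducible forms of bidegree $(1,1)$. Hence $\BI_2(C)=0$.
\end{proof}

\end{document}
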